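\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\mS}{\mathbb S}
\newcommand{\mJ}{\mathbb J}
\newcommand{\mT}{\mathbb T}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\ls}{\mathsf s}
\newcommand{\lr}{\mathsf r}
\newcommand{\lb}{\mathsf b}

\title{The Primitive $\omega$-Categorical Trees: Cores and Reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the model-complete cores of the reducts of every $\omega$-categorical semilinear order with a primitive automorphism group. We also classify the reducts up to first-order interdefinability. This extends the theorem of Bodirsky, Bradley-Williams, Pinsker, and Pongr\'acz, which concerns one such order, the universal homogeneous binary tree. Our results hold for a larger class of generic trees, in which the nodes may carry arbitrary finite permutation groups. In the binary tree there is just one way of forgetting the root. In general there are many: for trees with coloured nodes they correspond to the involutory quandles on the set of colours, and every finite involutory quandle appears in the classification for some semilinear order.
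\end{abstract}

\maketitle

\section{Introduction}

By a \emph{semilinear order} we mean a partially ordered set in which any two elements are bounded above and the elements above any given one form a chain. All structures in this article are countable. A \emph{reduct} of a structure is a relational structure on the same set whose relations are first-order definable in it without parameters. For an $\omega$-categorical structure, the reducts up to interdefinability correspond to the closed permutation groups that contain its automorphism group. Such a structure is a \emph{model-complete core} if each of its endomorphisms agrees on every finite set with an automorphism. Every $\omega$-categorical structure has homomorphisms to and from a model-complete core, which is finite or $\omega$-categorical and unique up to isomorphism~\cite{Bod}. We call it the \emph{core} of the structure.

Bodirsky, Bradley-Williams, Pinsker, and Pongr\'acz~\cite{BBPP} studied the existentially closed semilinear order $(\mS_2;\leq)$, which is dense, binary branching, and without joins. They proved that it has three reducts and that its reducts have ten cores, both counted up to interdefinability. Their proof uses the corresponding theorem of Bodirsky, Jonsson, and Pham~\cite{BJP} for the leaves of the binary tree. On the side of groups, more is known. Bradley-Williams~\cite{BW} used Jordan groups to find the reducts of an infinite family of semilinear orders, the relatively $2$-transitive ones. Adeleke and Neumann~\cite{AN} showed that a primitive group with a primitive proper Jordan set is highly transitive or preserves some order-like or tree-like relation. Their theorem does not list the groups, and it does not concern endomorphisms.

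We determine the cores and the reducts for \emph{all} $\omega$-categorical semilinear orders whose automorphism group is primitive. The branching may be finite or infinite, several branching numbers may occur in one order, and joins may or may not exist. In particular, all $2$-homogeneous trees of Droste~\cite{Dro} are covered; their reducts have $10$, $12$, $14$, or $16$ cores. Imprimitive orders are not treated.

The cores need not be reducts of the order we started from, so we work with a class of labelled trees that is large enough to contain them. Their automorphism groups are rooted, many-sorted versions of the kaleidoscopic groups of Duchesne, Monod, and Wesolek~\cite{DMW}; see~\cite{BT} for the rooted groups with one sort, and~\cite{Cam87,Est} for trees with coloured nodes. The class also contains the homogeneous $C$-relations of any branching, and the binary tree with a convex linear extension.

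The answer contains groups with no counterpart in~\cite{BBPP,BJP}. When the root of a coloured tree is moved along a line, each subtree hanging from the line can be recoloured by a permutation $\varphi_s$ that depends on the colour $s$ of the node from which it hangs. Such a prescription is consistent precisely if $(s,t)\mapsto\varphi_s(t)$ is an involutory quandle in the sense of Joyce~\cite{Joy}.

Since infinitely many trees have to be handled at once, we cannot enumerate the behaviours of canonical functions as in~\cite{BBPP}. The main step is instead an argument with indiscernible sequences, which shows that every closed supergroup is highly set-transitive or preserves the unrooted tree. The induction in Lemma~\ref{lem:collapse} is modelled on one in~\cite{BBPP}. To get from groups to cores we use the range-rigid functions of Mottet and Pinsker~\cite{MP}.

\section{Statement of Main Results}\label{sect:results}

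A \emph{tree} is a semilinear order $(T;\leq)$ without a largest element in which any two \emph{nodes} $u,v$ have a least upper bound $u\vee v$. The \emph{cones} at $v$ are the classes of $\{u:u<v\}$ under the equivalence relation $u\vee u'<v$, and $v$ is their \emph{apex}. The \emph{directions} at $v$ are these cones together with $\{u:u\not\leq v\}$. The \emph{path} $[u,v]$ consists of all $w\leq u\vee v$ with $w\geq u$ or $w\geq v$.

\begin{definition}
A \emph{scheme} $\Sigma$ consists of a finite set of \emph{sorts}, one of which is called $o$, and for each sort $\tau$ a closed permutation group $N_\tau$ on a countable set $P_\tau$ of \emph{ports}. We put $\deg\tau:=|P_\tau|\in\{0,1,\dots,\omega\}$, and call $\tau$ \emph{branching} if $\deg\tau\geq2$. We require that
\begin{itemize}
\item some sort is branching, and all sorts other than $o$ are branching;
\item each $P_\tau$ has a partition into finitely many \emph{cells} such that $N_\tau$ contains every permutation that preserves each cell.
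\end{itemize}
The scheme is \emph{symmetric} if $N_\tau=\Sym(P_\tau)$ for all $\tau$.
\end{definition}

The second requirement is void when $P_\tau$ is finite. A \emph{label} of sort $\tau$ on a set $Z$ is a coset $N_\tau b$ of bijections $Z\to P_\tau$, which are called \emph{charts}. A \emph{labelling} $\lambda$ of a tree gives each node $v$ a sort and a label $\lambda(v)$ of that sort on the set of cones at $v$. The nodes of sort $o$ are the \emph{points}, and $\Omega$ denotes the set of points. The labelling is \emph{generic} if
\begin{itemize}
\item every cone contains a point, and
\item for all $u<w$, all $\tau$, and all $x\in P_\tau$ there is a node $v$ of sort $\tau$ with $u<v<w$ at which some chart sends the cone containing $u$ to $x$.
\end{itemize}
Every scheme has exactly one generically labelled tree up to isomorphism (Section~\ref{sect:hom}). Its automorphism group $K(\lambda)$ acts faithfully, primitively, and oligomorphically on $\Omega$. Let $\mT(\Sigma)$ be the structure on $\Omega$ whose relations are the orbits of $K(\lambda)$ on tuples.

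A semilinear order is \emph{nice}~\cite{DHM} if for all incomparable $x,y$ some $z>x$ is incomparable with $y$.

\begin{proposition}\label{prop:orders}
Up to isomorphism and interdefinability, the non-linear $\omega$-categorical semilinear orders with a primitive automorphism group are the structures $\mT(\Sigma)$ for the following schemes: $N_o=\Sym(i)\times\Sym(n)$ acts on $i+n$ ports, where $1\leq i\leq\omega$ and $0\leq n\leq\omega$, and the other sorts have full symmetric groups of pairwise different degrees. The nice orders are those with $n=0$.
\end{proposition}

For instance, $\mS_2$ has $i=1$, $n=0$, and one further sort, of degree $2$. The leaves of the binary tree are obtained by taking $\deg o=0$ instead.

We now describe the groups in the classification. A permutation group is \emph{highly set-transitive} if it is transitive on $n$-element sets for every $n$. By Cameron's theorem~\cite{Cam76}, the closed highly set-transitive groups on a countably infinite set are the automorphism groups of the order, the betweenness, the cyclic order, and the separation relation of $\mQ$, and the symmetric group. We call these five the \emph{Cameron groups}.

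A \emph{morphism} from $\Sigma$ to a scheme $\Sigma'$ consists of a surjection $\tau\mapsto\tau'$ of the sorts under which the preimage of $o'$ is $\{o\}$, and of bijections $P_\tau\to P_{\tau'}$ that conjugate $N_\tau$ into $N_{\tau'}$. It acts on labels by composition, and turns $\lambda$ into a generic labelling over $\Sigma'$, a \emph{coarsening} of $\lambda$. A \emph{twist} is an automorphism of $\Sigma$, where two are identified if they act on labels in the same way. The twists form a finite group $\Tw(\Sigma)$. Let $A$ be the group of permutations $h$ of $T$ that preserve $\Omega$ and satisfy $h[u,v]=[hu,hv]$. We regard its subgroups as permutation groups on $\Omega$. For $E\leq\Tw(\Sigma)$, the \emph{rooted group} of $(\Sigma,E)$ is
\[K(\lambda,E):=\{h\in A: h\text{ preserves }\leq\text{ and }h\lambda\in E\lambda\}.\]

A \emph{ray} is an increasing union of paths $[v_0,v_n]$ that is not contained in a path. Two rays define the same \emph{end} if they have a common subray. There is one upward end $\infty$, the \emph{root}. The other ends correspond to the \emph{branches}, that is, the maximal chains without a least element. Any two ends are joined by a \emph{line}. The directions at nodes of the line that contain neither end are said to \emph{hang} from it; they partition the rest of $T$. Each end $\eta$ is the root of a unique tree order on $T$ with the same paths, whose cones are the directions not containing $\eta$. A labelling of this tree with point set $\Omega$ is said to have \emph{root $\eta$}. The group $A$ acts on the set of all these labellings, and commutes with the twists.

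\begin{definition}
The inputs of a \emph{rule} $\rho$ are a set $Z$, distinct $x,y\in Z$, and a label on $Z\setminus\{x\}$. The rule returns a label on $Z\setminus\{y\}$, which has sort $o$ if and only if the given one does, and a twist $\omega_z$ for each $z\in Z\setminus\{x,y\}$. It is required to commute with bijections of $Z$ onto other sets.

Let $\lambda$ have root $\xi$, and let $\eta\neq\xi$ be an end. At each node of the line from $\xi$ to $\eta$, apply $\rho$ to the set of directions, with $x$ the direction of $\xi$ and $y$ that of $\eta$. Give the node the new label, and apply $\omega_z$ to all labels inside the direction $z$. This defines a labelling $\lambda^\eta$ with root $\eta$. We put $\lambda^\xi:=\lambda$.

The rule is \emph{coherent with $E$} if, for generic $\lambda$, the set $\mathcal C:=\{e\lambda^\eta:e\in E,\ \eta\text{ an end}\}$ consists of generic labellings and is closed under all maps $\mu\mapsto\mu^\eta$. The \emph{unrooted group} of $(\Sigma,E,\rho)$ is then
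\[K(\lambda,E,\rho):=\{h\in A:h\lambda\in\mathcal C\}.\]
Two rules are \emph{$E$-equivalent} if one arises from the other by composing all its outputs with a fixed element of $E$.
\end{definition}

Finally, we need to say which schemes can occur in the cores. Let $\tilde P_o:=P_o\cup\{*\}$, with $N_o$ fixing $*$, and let $\tilde P_\tau:=P_\tau$ for $\tau\neq o$. A map $z\colon\tilde P_\tau\to\Omega$ is a \emph{$\tau$-star} if there is a node $v$ of sort $\tau$, its \emph{centre}, such that $z(*)=v$ if $\tau=o$, and for any finitely many ports $x$ some chart at $v$ sends a cone containing $z(x)$ to $x$.

\begin{definition}\label{def:retract}
Let $\Sigma'$ be a scheme whose generic tree has point set $\Omega'$. It is a \emph{retract} of $\Sigma$ if there are maps $r_\tau\colon\tilde P_\tau\to\Omega'$, one for each sort $\tau$ of $\Sigma$, such that
\begin{enumerate}
\item[(R1)] $r_\tau(y)\not\leq r_\tau(x)$ whenever $x$ is a port and $y\neq x$;
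\item[(R2)] for each sort $\sigma$ of $\Sigma'$ of non-zero degree there are a sort $\tau$ of $\Sigma$ and an injection $j_\sigma\colon\tilde P_\sigma\to\tilde P_\tau$, sending ports to ports and $*$ to $*$, such that $r_\tau\gamma j_\sigma$ is a $\sigma$-star for all $\gamma\in N_\tau$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:cores}
Let $\Sigma$ be a scheme, and let $\Delta$ be the core of a reduct of $\mT(\Sigma)$. Then exactly one of the following holds.
\begin{enumerate}
\item $\Delta$ has one element.
\item $\Aut(\Delta)$ is a Cameron group.
\item $\Aut(\Delta)$ is, as a permutation group, a rooted or an unrooted group over a retract of $\Sigma$.
\end{enumerate}
Conversely, every model-complete core as in \textup{(1)} or \textup{(3)} is the core of a reduct of $\mT(\Sigma)$. So is every one as in \textup{(2)} if $\deg o\geq1$, and hence for all schemes of Proposition~\ref{prop:orders}.
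\end{theorem}

\begin{theorem}\label{thm:groups}
Let $\lambda$ be generic over $\Sigma$. Apart from Cameron groups, the closed subgroups of $\Sym(\Omega)$ that contain $K(\lambda)$ are precisely the groups $K(\lambda',E)$ and $K(\lambda',E,\rho)$, where $\lambda'$ is a coarsening of $\lambda$ over a scheme $\Sigma'$, $E\leq\Tw(\Sigma')$, and $\rho$ is coherent with $E$.

No rooted group is isomorphic, as a permutation group, to an unrooted one. Two rooted, or two unrooted, groups are isomorphic if and only if some isomorphism of their schemes matches the groups $E$ and, in the unrooted case, the $E$-equivalence classes of the rules.
\end{theorem}

Being coherent and being a retract are conditions on the local data. We do not solve them in closed form for arbitrary local groups, but we do so for symmetric schemes, which include those of all nice orders. An \emph{involutory quandle} on a set $X$ is a family $(\varphi_s)_{s\in X}$ of permutations of $X$ such that
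\[\varphi_s(s)=s,\qquad\varphi_s^2=1,\qquad\varphi_{\varphi_s(t)}=\varphi_s\varphi_t\varphi_s^{-1}.\]
Its automorphisms are the permutations $e$ with $\varphi_{e(s)}=e\varphi_se^{-1}$ for all $s$. Let $\Sigma$ be symmetric, and let $X$ be its set of branching sorts. Then a label is just a sort, and a coarsening merges sorts of equal degree other than $o$. The twists are the permutations of $X$ that preserve degrees and fix $o$ if $o\in X$.

\begin{theorem}\label{thm:sym}
Let $\Sigma$ be symmetric, and let $E\leq\Tw(\Sigma)$.
\begin{enumerate}
\item[(a)] The $E$-equivalence classes of rules coherent with $E$ are in natural bijection with the involutory quandles on $X$ such that every $\varphi_s$ is a twist, $E$ consists of automorphisms of the quandle, and $\varphi_s\varphi_t\in E$ for all $s,t$.
\item[(b)] A scheme $\Sigma'$ is a retract of $\Sigma$ if and only if it is symmetric, $\deg o'\leq\deg o$, and there is an injection $\iota$ from its branching sorts into $X$ such that $\deg\sigma\in\{2,\deg\iota(\sigma)\}$ for all $\sigma$, with $\iota(o')=o$ and $\deg o'=\deg o$ in case $o'$ is branching.
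\item[(c)] The symmetric group is the only Cameron group that contains $K(\lambda)$. If $\deg o=0$, it is also the only one that occurs in Theorem~\ref{thm:cores}.
\end{enumerate}
\end{theorem}

For $2\leq k\leq\omega$, let $\mS_k$ be the nice order with $\deg o=1$ and one further sort of degree $k$. Let $\mJ_k$ be the nice order with $\deg o=k$ and no further sort. These are the $2$-homogeneous trees of~\cite{Dro}, without and with joins. We count cores up to isomorphism and interdefinability.

\begin{corollary}\label{cor:droste}
The reducts of $\mS_2$ have $10$ cores, and those of $\mJ_2$ have $12$. For $3\leq k\leq\omega$, the reducts of $\mS_k$ have $14$ cores, and those of $\mJ_k$ have $16$.
\end{corollary}

\begin{corollary}\label{cor:nice}
Every nice non-linear $\omega$-categorical semilinear order with a primitive automorphism group has exactly three reducts up to interdefinability. Nevertheless, for every $m\geq1$ there is such an order whose reducts have a different core for each isomorphism type of involutory quandle with $m$ elements.
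\end{corollary}

\section{Preliminaries}

\subsection{Homogeneity of generic trees}\label{sect:hom}
In this subsection the groups $N_\tau$ may be arbitrary. Suppose first that they are trivial. Start with a single point, and repeatedly insert a node into an edge, add a node above the top, or attach a point at an unused port. With the usual bookkeeping, the union is generically labelled. It remains so when the groups are enlarged, so generic trees exist for all schemes.

In a generic tree, every cone contains nodes of all sorts and is itself a generic tree. Every direction contains two disjoint cones. Hence every cone contains a decreasing sequence of cones with empty intersection, and therefore an end.

\begin{lemma}\label{lem:bf}
Let $(T,\lambda)$ and $(T',\lambda')$ be generic over the same scheme. Let $p\colon F\to F'$ be a join-preserving bijection between finite join-closed subsets. For $v\in F$, let $p_v$ be a bijection from the cones at $v$ to those at $p(v)$ that carries $\lambda(v)$ to $\lambda'(p(v))$, and carries the cone containing $u$ to the cone containing $p(u)$ for all $u<v$ in $F$. Then some isomorphism of labelled trees extends $p$ and induces all $p_v$.

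The same holds if a branch is chosen in each tree and treated as an extra minimal element of $F$ and of $F'$, respectively, the two being matched by $p$. In particular, $K(\lambda)$ is transitive on branches.
\end{lemma}

\begin{proof}
We use back-and-forth, so it suffices to add one node $v$ to $F$. If $F$ is empty, map $v$ to any node of the same sort. Otherwise let $w$ be the least of the nodes $v\vee u$ with $u\in F$. Both $F\cup\{w\}$ and $F\cup\{w,v\}$ are join-closed.

If $w\notin F$, let $u$ be the largest element of $F$ below $w$. By genericity there is $w'>p(u)$, below all elements of $F'$ that are strictly above $p(u)$, with a label-preserving bijection from the cones at $w$ to those at $w'$ that matches the cones containing $u$ and $p(u)$. This also works if $u$ is the extra element, since a branch has no least node. Put $p(w):=w'$.

If $v\neq w$, then $v$ lies in a cone at $w$ that is disjoint from $F$. Map it to a node of the same sort in the corresponding cone at $p(w)$, with any label-preserving $p_v$.
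\end{proof}

For tuples of points we write $\bar z\lhd\bar y$ if no entry of $\bar y$ is below or equal to the join of $\bar z$. Equivalently, some cone contains $\bar z$ and no entry of $\bar y$. Let $K:=K(\lambda)$. For a cone $U$, let $K_U$ consist of the elements of $K$ \emph{supported in $U$}, that is, fixing all nodes outside $U$.

\begin{lemma}\label{lem:cones}
Let $U$ be a cone.
\begin{enumerate}
\item[(a)] Some injection $\Omega\to U\cap\Omega$ preserves all $K$-orbits of tuples. Two tuples in $U$ that lie in one $K$-orbit lie in one $K_U$-orbit.
\item[(b)] Let $z\lhd\bar y$, and let $O$ be an orbit. Then there is $\bar z\in O$ with $z\bar z\lhd\bar y$, and the orbit of $\bar z\bar y$ depends only on $O$ and the orbit of $z\bar y$.
\item[(c)] $K$ is primitive on $\Omega$, and $K_U$ is primitive on $U\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every automorphism of the generic tree $U$ extends by the identity to an element of $K$. So (a) follows from Lemma~\ref{lem:bf}. For (b), apply (a) to a sufficiently large cone that contains $z$ and avoids $\bar y$. For (c), suppose that an invariant equivalence relation relates distinct points $a,b$, say with $a\lhd b$. By (a) it relates $b$ to all points of some cone, and this cone contains a pair from every orbit. So the relation is universal. The statement on $K_U$ follows because $U$ is isomorphic to $T$.
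\end{proof}

We say that the orbit in (b) arises by \emph{substituting} $O$ for $z$. Thus, if $\bar z\lhd\bar y$, then the orbit of $z_i\bar y$ does not depend on $i$, and together with the orbit of $\bar z$ it determines that of $\bar z\bar y$.

For points $a,b,c,d$, not necessarily distinct, let $D(ab,cd)$ mean that $[a,b]\cap[c,d]=\emptyset$. This holds if and only if $ab\lhd cd$ or $cd\lhd ab$.

\begin{lemma}\label{lem:D}
An isomorphism between the structures $(\Omega;D)$ of two generic trees, over any schemes, extends uniquely to a bijection of the trees that preserves paths. Hence $A=\Aut(\Omega;D)$ is closed. The image of a node or direction under $h\in A$ is determined by the values of $h$ on finitely many points.
\end{lemma}

\begin{proof}
Every node $v$ is the \emph{median} of three points $a,b,c$, that is, the only node in $[a,b]\cap[b,c]\cap[a,c]$. Indeed, $v$ is a point or has at least three directions. Let $\Pi(v)$ be the set of pairs of points whose path contains $v$. By the Helly property of paths, $(x,y)\in\Pi(v)$ if and only if $[x,y]$ meets each of $[a,b]$, $[b,c]$, and $[a,c]$. So $\Pi(v)$ can be defined from $a,b,c$ and $D$. Every path $[u,v]$ is the intersection of the paths between points that contain it. Hence $\Pi$ is injective, and $w\in[u,v]$ if and only if $\Pi(u)\cap\Pi(v)\subseteq\Pi(w)$. Finally, a direction at $v$ is determined by $v$ and one of its points.
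\end{proof}

\subsection{Primitive semilinear orders}
The parameters in Proposition~\ref{prop:orders} are those used by Droste, Holland, and Macpherson~\cite{DHM} for weakly $2$-transitive trees. We derive the proposition directly from primitivity.

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
Let $S$ be such an order. By transitivity it has no maximal or minimal element. It is dense: otherwise every element would have an upper cover, and there would be finite intervals of all sizes, contradicting $\omega$-categoricity.

Let $\nu(a,b)$ be the chain of common upper bounds of $a$ and $b$, with its least element removed if it has one. Let $T$ be the set of these chains, ordered by reverse inclusion. The map $a\mapsto\nu(a,a)$ is not constant, so by primitivity it is injective. We identify $S$ with its image and call its elements points. In $T$, the join of $a$ and $b$ is $\nu(a,b)$. Two incomparable nodes have the same upper bounds as any two points chosen below them, one below each. So $T$ is a tree.

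Call a cone at a point $p$ \emph{lower} if it contains a point $a$ with $a<p$ in $S$, and \emph{lateral} otherwise. If $b$ is another point of that lower cone, then $\nu(a,b)$ contains some $x$ with $x\not>p$. As $x$ and $p$ are comparable, $b\leq x\leq p$. So $b<p$ holds in $S$ if and only if $b$ lies in a lower cone at $p$. Let the lower and the lateral cones form the cells at the points. Sort the other nodes by their number of cones, with one cell each. There are finitely many sorts by $\omega$-categoricity, and one is branching since $S$ is not a chain. The resulting labelled tree has the same automorphisms as $S$.

To check genericity, let $u<w$ in $T$. The chain $u\setminus w$ is non-empty and has no least element, so there are points $p,q$ with $u<p<q<w$ in $T$. Fix a cell. Lying in the same cones of that cell is an invariant equivalence relation on $S$. It is not universal, so it is equality. Thus some cone of that cell contains $p$ but not $q$. This cone contains $u$, and its apex $v$ satisfies $p<v\leq q$, as required.

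If there are no lateral cones, then $S$ carries the order of $T$ and is nice by genericity. If $a$ lies in a lateral cone at $p$, then $a$ and $p$ are incomparable and every $z>p$ is above $a$, so $S$ is not nice.

Conversely, take the generic tree of a scheme as in the proposition. Put $a<p$ if $a$ lies in one of the first $i$ cones at $p$. This is a non-linear semilinear order, and it is invariant under $K(\lambda)$, which is primitive and oligomorphic (see Section~\ref{sect:ramsey}). By genericity, $a\vee b\mapsto\nu(a,b)$ identifies the given labelled tree with the one constructed above.
\end{proof}

\subsection{The ordered Ramsey expansion}\label{sect:ramsey}
Let $\lambda$ be generic over $\Sigma$. We may assume that every cell is a singleton or infinite, and we order each infinite cell like $\mQ$. By uniqueness we may also assume that $\lambda$ comes from a generic labelling for the trivial groups. Then every cone has a definite port. Let $K^*\leq K$ be the group obtained by replacing each $N_\tau$ with the group of permutations that preserve each cell and its order. Section~\ref{sect:hom} applies to $K^*$.

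By Lemma~\ref{lem:bf}, the $K^*$-orbit of a tuple of points is given by its join closure, with the sorts of the nodes and the cells and order of the cones that meet the tuple. All of this is determined by the subtuples of length three. In particular, $K^*$ and $K$ are oligomorphic. An element of $K^*$ that preserves a finite join-closed set fixes it pointwise. A \emph{copy} of such a set is an image under $K^*$.

The next lemma is a variant of the Ramsey theorems for trees of Leeb and Deuber~\cite{Deu}; compare also~\cite{BT}.

\begin{lemma}\label{lem:ramsey}
Let $F,B\subseteq T$ be finite and join-closed. For every finite colouring of the copies of $F$ there is a copy of $B$ in which all copies of $F$ have the same colour.
\end{lemma}

\begin{proof}
By compactness, each statement of this kind implies its finite version, in which the copy of $B$ is found within any copy of a finite set depending only on $F$, $B$, and the number of colours. We use this freely, and argue by induction on $|F|$.

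If $F$ is a single node, take a cone in which as few colours as possible occur. Each of them occurs in every subcone, so we can build a monochromatic copy of $B$ from the top downwards.

Now let $F$ consist of a top node and parts $F_1,\dots,F_k$ in different cones at it. We show by induction on $|B|$ that $B$ has a copy in which the colour of a copy of $F$ depends only on its top node. Call such a copy \emph{good}. Let $B_1,\dots,B_m$ be the parts of $B$, and let $C$ be a finite set each copy of which contains good copies of all $B_i$. Take a node $v$ of the same sort as the top of $B$, and a finite set $Q$ of its ports that contains the singleton cells and many ports from each infinite cell.

The copies of $F$ with top $v$ that use $k$ given ports, if there are any, correspond to the $k$-tuples of copies of $F_1,\dots,F_k$ in the respective cones. Apply the induction hypothesis for the $F_i$ and the usual product argument, once for every choice of ports in $Q$. We obtain a copy of $C$ in each cone with port in $Q$ such that, within these, the colour of a copy of $F$ with top $v$ depends only on its ports. By the product form of Ramsey's theorem, $Q$ has a subset with the cells and order of the ports used by $B$ on which this colour is constant. Placing good copies of the $B_i$ there gives a good copy of $B$.

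Finally, take a good copy of a sufficiently large set and apply the case of a single node.
\end{proof}

\subsection{Canonical functions}
A function $\Omega\to\Omega$ is \emph{canonical} if it maps each $K^*$-orbit of tuples into a single $K^*$-orbit. Given any $f\colon\Omega\to\Omega$, colour triples by the orbit of their image. By Lemma~\ref{lem:ramsey}, every finite set has a $K^*$-image on which $f$ is canonical. K\"onig's lemma then gives a canonical function in the pointwise closure of $K^*fK^*$; this is the canonisation lemma of~\cite{BPT}. The following proposition and its proof are due to Mottet and Pinsker~\cite{MP}. We include the argument in the form that we need.

\begin{proposition}\label{prop:Y}
Let $\Gamma$ be a reduct of $\mT(\Sigma)$. There are $Y\subseteq\Omega$ and a canonical $g\in\End(\Gamma)$ with range in $Y$ such that
\begin{enumerate}
\item[(i)] $g$ preserves the $K^*$-orbit of every tuple from $Y$;
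\item[(ii)] any two tuples from $Y$ in one $K^*$-orbit are related by a permutation of $Y$ that preserves all $K^*$-orbits;
\item[(iii)] the induced substructure $\Gamma[Y]$ is the core of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $\bar a$ \emph{recurrent} if for every $m\in\End(\Gamma)$ there is $m'\in\End(\Gamma)$ with $m'm\bar a=\bar a$. Let $\Delta$ be the core, with homomorphisms $r\colon\Gamma\to\Delta$ and $j\colon\Delta\to\Gamma$. Each tuple $j\bar x$ is recurrent: $rmj$ agrees on $\bar x$ with an automorphism $\beta$, and we take $m'=j\beta^{-1}r$. Choose a canonical function in the closure of $K^*jrK^*$. Some power $g_1$ of it acts idempotently on the orbits of triples, and hence on all orbits. All tuples in its range are recurrent.

The orbits of triples make $\Omega$ a homogeneous structure. The finite substructures on which $g_1$ preserves orbits form an amalgamation class, because we can amalgamate in $\Omega$ and then apply $g_1$. Let $Y\subseteq\Omega$ be a copy of the Fra\"iss\'e limit. Let $g$ be $g_1$ followed by an embedding of its range into $Y$. Then (i) and (ii) hold, and all tuples from $Y$ are recurrent.

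Let $k\in\End(\Gamma[Y])$, and let $\bar y$ be a tuple from $Y$. By (i) and (ii), some $h\in\End(\Gamma)$ with range in $Y$ fixes $\bar y$. Choose $m\in\End(\Gamma)$ with $mkh\bar y=\bar y$. Then $hm$ restricts to an endomorphism of $\Gamma[Y]$ that sends $k\bar y$ to $\bar y$. So the finite restrictions of endomorphisms of $\Gamma[Y]$ form a back-and-forth system, which proves (iii).
\end{proof}

\section{The Proof}

In Section~\ref{sect:reroot} we find the closed groups between $K(\lambda)$ and $A$. Section~\ref{sect:stacks} shows that all other closed supergroups are highly set-transitive. The three theorems are then proved in Sections~\ref{sect:groups} to~\ref{sect:sym}.

\subsection{Twists and rerootings}\label{sect:reroot}

\begin{lemma}\label{lem:twist}
The group $\Tw(\Sigma)$ is finite, and a twist that fixes a generic labelling on some cone is trivial. Let $\lambda,\lambda'$ be generic labellings of the same tree with the same points. If $K(\lambda)\leq K(\lambda')$, then $\lambda'$ is a coarsening of $\lambda$. If the groups are equal, then the coarsening is given by an isomorphism of schemes.
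\end{lemma}

\begin{proof}
Call ports $x,y$ equivalent if they are equal or $N_\tau$ contains the transposition $(x\,y)$. There are finitely many classes, and the closed group $N_\tau$ contains all permutations that preserve each class. Automorphisms of $\Sigma$ permute the sorts and the classes, and those that fix all of them are trivial twists. So $\Tw(\Sigma)$ is finite. The second claim holds because every cone contains all sorts.

By Lemma~\ref{lem:bf}, the sorts are the orbits of $K(\lambda)$ on nodes, and the stabiliser of a node with chart $b$ induces $b^{-1}N_\tau b$ on its cones. Pick a node of each sort, with charts $b$ for $\lambda$ and $b'$ for $\lambda'$. The maps $b'b^{-1}$ form a morphism, which is an isomorphism if the groups are equal. It turns $\lambda$ into $\lambda'$ at the chosen nodes, and hence, by invariance, everywhere.
\end{proof}

In particular, an element of $K(\lambda,E)$ that is the identity on some cone lies in $K(\lambda)$.

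\begin{lemma}\label{lem:closed}
The sets $K(\lambda,E)$ and $K(\lambda,E,\rho)$ are closed groups. The orbit of $\lambda$ under them is $E\lambda$ and $\mathcal C$, respectively.
\end{lemma}

\begin{proof}
By coherence, $\mathcal C=\{e\mu^\eta:e\in E,\ \eta\text{ an end}\}$ for every $\mu\in\mathcal C$. So the two sets are the stabilisers in $A$ of $E\lambda$ and of $\mathcal C$. The orbits are as claimed, since $A$ is transitive on generic labellings by Lemma~\ref{lem:bf}. The group $K(\lambda)$ is closed by Lemma~\ref{lem:D} and because the $N_\tau$ are closed. The group $K(\lambda,E)$ is a finite union of its cosets.

Two members of $\mathcal C$ with roots outside a direction $V$ agree on $V$ up to an element of $E$. Indeed, if $\mu\in\mathcal C$ has its root in $V$, then the restriction of $\mu^\xi$ to $V$ is the same for all ends $\xi$ outside $V$. Now let $h_n\to h$ in $A$ with $h_n\lambda\in\mathcal C$, and put $\eta:=h\infty$. For a cone $U$ and large $n$ we have $h_nU=hU$, so $h_n\lambda$ agrees on $hU$ with a member of $E\lambda^\eta$. As $E$ is finite and the $N_\tau$ are closed, $h\lambda=e\lambda^\eta$ on $hU$ for some $e\in E$. The cones form a directed family that covers $T$, so $e$ does not depend on $U$ by Lemma~\ref{lem:twist}. Hence $h\lambda\in\mathcal C$.
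\end{proof}

\begin{proposition}\label{prop:rooted}
Let $H$ be a closed group with $K(\lambda)\leq H\leq A$ that fixes $\infty$. Then $H=K(\lambda',E)$ for a coarsening $\lambda'$ of $\lambda$ and a group $E$ of twists.
\end{proposition}

\begin{proof}
Let $N$ be the group generated by the conjugates $K(h\lambda)$ of $K(\lambda)$, where $h\in H$. We define a scheme whose sorts are the $N$-orbits of nodes. Pick a node $v$ in each orbit, take the cones at $v$ as ports, and take the closure of the group that the stabiliser $N_v$ induces on them. Transporting by $N$ gives a labelling $\lambda'$, which is generic because $\lambda$ is. We have $N\leq K(\lambda')$. Moreover, these two groups have the same orbits on \emph{flags}, where a flag is a node with a finite tuple of cones at it.

We claim that two flags in one $N$-orbit whose nodes lie in a cone $U$ are related by an element of $N$ supported in $U$. Join them by a sequence $\phi_0,\dots,\phi_m$ of flags in which consecutive ones are related by a conjugate of $K(\lambda)$. Choose $k\in K(\lambda)$ that moves all their nodes into $U$. Then $\phi_0,k\phi_0,\dots,k\phi_m,\phi_m$ is another such sequence, and it lies in $U$. By Lemma~\ref{lem:bf}, applied to $U$ with the labellings $h\lambda$, each step can be made by an element of the same conjugate that is supported in $U$. This proves the claim.

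Let $k\in K(\lambda')$, let $F$ be finite and join-closed, and let the cone $U$ contain $F$ and $kF$. We show by induction on $|F|$ that an element of $N$ supported in $U$ agrees with $k$ on $F$. By the claim, we may assume that $k$ fixes the top node of $F$ and the cones at it that meet $F$. Now apply the induction hypothesis in each of these cones.

So $K(\lambda')$ is the closure of $N$, and hence a normal subgroup of $H$. By Lemma~\ref{lem:twist}, $\lambda'$ is a coarsening of $\lambda$, and for each $h\in H$ there is a twist $e$ with $h\lambda'=e\lambda'$. These twists form a group $E$, and $H=K(\lambda',E)$.
\end{proof}

\begin{proposition}\label{prop:unrooted}
Let $H\leq A$ be a closed group that does not fix $\infty$, and in which the stabiliser of $\infty$ is $K(\lambda,E)$. Then $H=K(\lambda,E,\rho)$ for a rule $\rho$ coherent with $E$.
\end{proposition}

\begin{proof}
As $K(\lambda)$ is transitive on branches, $H$ is transitive on ends. So the members of $H\lambda$ with a given root form one $E$-orbit. Fix a branch $\eta$ and $\mu\in H\lambda$ with root $\eta$. The stabiliser of $\eta$ in $H$ is $K(\mu,E)$.

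A direction $U$ hanging from the line between $\infty$ and $\eta$ is a cone for both $\lambda$ and $\mu$. The elements of $H$ supported in $U$ are therefore the automorphisms of $(U,\lambda)$, and equally those of $(U,\mu)$. By Lemma~\ref{lem:twist}, there is a unique twist $\omega_U$ such that $\mu=\omega_U\lambda$ on $U$.

Let $L$ be the stabiliser of $\eta$ in $K(\lambda)$. Its elements that are supported in a cone of $\lambda$ are dense in $L$, by Lemma~\ref{lem:bf} applied to large cones containing $\eta$. Each of them lies in $K(\mu,E)$ and is the identity on a hanging direction, so it lies in $K(\mu)$. Hence $L$ fixes $\mu$.

By genericity, every input of a rule occurs at some node of the line. By Lemma~\ref{lem:bf}, every isomorphism between two such occurrences is induced by an element of $L$. So the labels of $\mu$ on the line and the twists $\omega_U$ define a rule $\rho$, and $\lambda^\eta=\mu$. The group $H$ is transitive on the pairs consisting of a member of $H\lambda$ and an end other than its root. Hence $H\lambda$ is closed under rerooting by $\rho$. It follows that $\rho$ is coherent and $\mathcal C=H\lambda$. As $H$ contains the stabiliser $K(\lambda)$ of $\lambda$, we obtain $H=K(\lambda,E,\rho)$.
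\end{proof}

For the cores we also need that a twist can be ruled out by fixing points far away.

\begin{lemma}\label{lem:anchor}
Let $H$ be $K(\lambda,E)$ or $K(\lambda,E,\rho)$, and let $U$ be a cone. There is a finite set $F$ of points outside $U$ such that every $h\in H$ that fixes $F$ pointwise agrees on $U$ with an element of $K(\lambda)$.
\end{lemma}

\begin{proof}
Take a cone $U'$ disjoint from $U$, and a cone $V$ that contains both. The apex of $V$ and the nodes of $U'$ are medians of points outside $U$. So, by the choice of $F$, we can force $h$ to fix $V$, a node $v_\tau\in U'$ of each sort, and any given finite set of cones at these nodes. Then $h\infty$ is not in $V$. So either $h\infty=\infty$, or $V$ lies in one direction hanging from the line between these two ends. In both cases $h\lambda=e\lambda$ on $V$ for a twist $e$.

For each of the finitely many twists $e\neq1$ there is $\tau$ with $e\lambda(v_\tau)\neq\lambda(v_\tau)$. Labels are closed sets of charts, so a map that fixes sufficiently many cones at $v_\tau$ cannot carry one of these labels to the other. Thus we can force $e=1$. Then the restriction of $h$ to $V$ extends by the identity to an element of $K(\lambda)$.
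\end{proof}

\subsection{Ramsey-theoretic analysis}\label{sect:stacks}
In this subsection, $H$ is a group with $K=K(\lambda)\leq H\leq\Sym(\Omega)$ that is \emph{not} highly set-transitive. We prove that $H\leq A$. The words orbit, type, and indiscernible refer to $K$. We write $\bar a\sim\bar b$ if the tuples lie in one $H$-orbit. For infinite families of points, this means that it holds for all corresponding finite subfamilies. By $\omega$-categoricity, any consistent type in countably many variables over a finite set is realised in $\Omega$.

\subsubsection{Words}
A \emph{block} is an orbit of tuples $z\bar y$ of distinct points with $z\lhd\bar y$ and $\bar y$ non-empty. Its \emph{positions} are the indices of $\bar y$, and by selecting positions we obtain its \emph{subblocks}. A \emph{letter} is a block with at most two positions, and it is \emph{single} if it has one position. A block is \emph{rich} if each of the finitely many letters is a subblock of it. By adding points, every block can be extended to a rich one.

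For blocks $\lb_1,\dots,\lb_n$, the \emph{word} $\lb_1\cdots\lb_n$ denotes the set of tuples $\bar y_1\cdots\bar y_n$ for which there is a point $z$ such that
\[z\bar y_i\in\lb_i\quad\text{and}\quad z\bar y_1\cdots\bar y_{i-1}\lhd\bar y_i\qquad\text{for all }i.\]
By substitution, this is one orbit. We write $w\approx w'$ if the underlying \emph{sets} of the tuples in the words $w$ and $w'$ lie in one $H$-orbit. Since $z$ is not part of the tuple, substitution also gives the following for every single letter $\ls$.
\begin{enumerate}
\item[(W)] Up to $\approx$, a single letter at the front of a word may be replaced by $\ls$. A letter with two positions at the front may be replaced by $\ls\lr$ for some single letter $\lr$.
\end{enumerate}
In the second case, name the two points $p,p'$ so that $p\lhd p'$, and let $\lr$ be the orbit of $pp'$.

\begin{lemma}\label{lem:collapse}
Let $\ls$ be a single letter.
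\begin{enumerate}
\item[(a)] For some letter $\lb$ and some $k,l\geq0$, the word $\ls^k\lb\ls^l$ is not $\approx$-equivalent to a power of $\ls$.
\item[(b)] There is a word $w$ of letters with $\ls w\not\approx w\ls$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. We show by induction that $H$ maps every $n$-element set to the underlying set of a tuple in $\ls^n$, which contradicts our assumption on $H$. Given $n+1$ points, we may assume that they are $u_1,\dots,u_n,p$, where $u_1\cdots u_n\in\ls^n$ with witness $z$. Any point in a cone that contains $z$ and avoids the $u_i$ is also a witness. This cone contains two incomparable points, so we may assume $z\lhd p$. Group the $n+1$ points according to their join with $z$, and list the groups in increasing order of the join. The resulting tuple lies in a word $\ls^k\lb\ls^l$, which completes the induction.

Suppose that (b) fails. Then $\ls^k\lb\ls^l\approx\lb\ls^{k+l}$. If $\lb$ is single, this is equivalent to a power of $\ls$ by (W). Otherwise it is equivalent to $\ls\lr\ls^{k+l}\approx\lr\ls^{k+l+1}\approx\ls^{k+l+2}$. This contradicts (a).
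\end{proof}

\subsubsection{Stacks}
A sequence $J=(\bar u_t)_{t\in\mQ}$ is an \emph{ascending stack} with block $\lb$ if $\bar u_{t_1}\cdots\bar u_{t_n}\in\lb^n$ whenever $t_1<\dots<t_n$. A point $a$ is \emph{below} $J$ if $a\bar u_s\lhd\bar u_t$ for all $s<t$, and \emph{above} $J$ if $\bar u_s\bar u_t\lhd a$ for all $s<t$. Reversing the order of the indices gives a \emph{descending} stack, with the same points below and above it. A stack is \emph{rich} if its block is. Since $xy\lhd z$ and $yz\lhd x$ cannot both hold, no stack is both ascending and descending, and no point is both below and above a stack.

Let the entries of $\bar a_0$ be below $J$, and those of $\bar a_1$ above $J$. Repeated substitution gives the following.
\begin{enumerate}
\item[(S)] The type of $\bar a_0J\bar a_1$ is determined by the block and the orientation of $J$, the orbit of $\bar a_0$, and the orbit of $u\bar a_1$ for any entry $u$ of $J$. In particular, $J$ is indiscernible over $\bar a_0\bar a_1$. Conversely, these data can be prescribed freely, subject to $u\lhd\bar a_1$.
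\end{enumerate}

The next three notions make sense for any sequence $J=(\bar u_t)_{t\in\mQ}$ of tuples, and they are invariant under $\sim$. Let $u^i_t$ be the entry of $\bar u_t$ in position $i$, and let $\bar u^F_t$ be the restriction to a set $F$ of positions.
\begin{itemize}
\item A point $a$ is \emph{left} of $J$ if there is a position $i$ such that $a\bar u_{t_1}\cdots\bar u_{t_n}\sim u^i_t\bar u_{t_1}\cdots\bar u_{t_n}$ whenever $t<t_1<\dots<t_n$. It is \emph{right} of $J$ if this holds, for some $i$, whenever $t_1<\dots<t_n<t$.
\item $J$ is \emph{permutable} if the $H$-orbit of $\bar u_{t_1}\cdots\bar u_{t_n}$ is the same for all distinct $t_1,\dots,t_n$.
\item $J$ \emph{splits} if the positions can be partitioned into non-empty sets $F,F'$ such that the $H$-orbit of $\bar u^F_{s_1}\cdots\bar u^F_{s_m}\bar u^{F'}_{t_1}\cdots\bar u^{F'}_{t_n}$ is the same for all $s_1<\dots<s_m$ and all $t_1<\dots<t_n$.
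\end{itemize}

\begin{lemma}\label{lem:rich}
Let $J$ be a rich ascending stack. Points below $J$ are left of it, points above $J$ are right of it, and no point is both left and right of it. Moreover, $J$ is not permutable and does not split.
\end{lemma}

\begin{proof}
The first two claims follow by substitution. For a point $a$ above $J$, use a position whose letter is the orbit of $ua$, where $u$ is an entry of $J$; it exists by richness.

Every word $w$ of letters can be obtained from $J$ by selecting positions. Suppose that a point is both left and right of $J$, and let $\ls$ be the letter of the position that witnesses the latter. Then $\lr w\approx w\ls$ for some single letter $\lr$ and all $w$. By (W), this contradicts Lemma~\ref{lem:collapse}(b). If $J$ is permutable, then $\ls w\approx w\ls$ for all $\ls$ and $w$, and we have the same contradiction.

Suppose that $J$ splits into $F$ and $F'$. A letter has \emph{class} $F$ if it is a subblock on positions from $F$, and likewise for $F'$. It may have both classes or none, but every single letter has a class. In a word all of whose letters have a class, a letter of class $F$ and an adjacent letter of class $F'$ may be exchanged up to $\approx$. Fix single letters $\ls$ of class $F$ and $\ls'$ of class $F'$.

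Consider a word all of whose letters have a class. A prefix over $\{\ls,\ls'\}$ can be turned into a power of $\ls$, by repeatedly moving an $\ls'$ to the front and applying (W). In the same way, it can be turned into a power of $\ls'$. Hence the first letter outside $\{\ls,\ls'\}$ can be moved to the front. There (W) replaces it by $\ls$ or by $\ls\lr$, which decreases the total number of positions in letters outside $\{\ls,\ls'\}$. By induction, the word is equivalent to a power of $\ls$.

This applies to $\ls^k\lb\ls^l$ if $\lb$ has a class. If not, then $\lb$ occurs with one position in $F$ and one in $F'$. Shifting the index of the latter replaces $\lb$ by two single letters, and the previous paragraph applies again. This contradicts Lemma~\ref{lem:collapse}(a).
\end{proof}

\begin{lemma}\label{lem:stack}
Let $J$ be indiscernible over $\bar a$, and let $J\sim J'$ for a rich stack $J'$. Then $J$ is a stack, and every entry of $\bar a$ is below or above it.
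\end{lemma}

\begin{proof}
The entries of $J$ are pairwise distinct. By Lemma~\ref{lem:rich}, $J$ is not permutable and does not split. Write $u_t$ for $u^1_t$. For $r<s<t$, the two largest of the three joins of $u_r,u_s,u_t$ coincide, and the pattern does not depend on $r,s,t$. We cannot have $u_r\vee u_t<u_r\vee u_s=u_s\vee u_t$. For then both $u_1\vee u_4$ and $u_2\vee u_4$ would be strictly below $u_1\vee u_2=u_2\vee u_3$, although they are comparable. Up to reversing the indices, two cases remain.

\emph{Case 1: all joins $u_s\vee u_t$ with $s\neq t$ equal one node $v$.} The $u_t$ lie in distinct cones $U_t$ at $v$. Let $F$ be the set of positions $i$ with $u^i_t\in U_t$. By indiscernibility, the entries of $J$ in $U_t$ are exactly those of $\bar u^F_t$. Two of the cones lie in one cell, so their transposition preserves $\lambda(v)$. By indiscernibility this holds for any two of them. By Lemma~\ref{lem:bf}, some element of $K$ therefore exchanges $\bar u^F_s$ and $\bar u^F_t$ and fixes everything outside $U_s\cup U_t$. So $J$ is permutable if $F$ contains all positions, and splits otherwise. Thus this case is impossible.

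\emph{Case 2: $u_r\vee u_s<u_r\vee u_t=u_s\vee u_t$ for $r<s<t$.} Put $v_t:=u_s\vee u_t$ for any $s<t$. These nodes increase strictly with $t$. Whether $u^i_t\leq v_s$ depends only on $i$ and the order of $s$ and $t$. Let $F$ be the set of positions $i$ for which it holds when $s>t$ and fails when $s<t$. Then $1\in F$, and $(\bar u^F_t)_{t\in\mQ}$ is an ascending stack. Every other entry of $J$, and every entry of $\bar a$, is below all of the $v_s$ or below none of them. Accordingly, it is below or above this stack. If some position were not in $F$, then $J$ would split by (S). So $J$ is this stack.
\end{proof}

\subsubsection{Applying indiscernibility}

\begin{proposition}\label{prop:main}
The group $H$ preserves $D$.
\end{proposition}

\begin{proof}
We use the following form of Ramsey's theorem. If $J$ is indiscernible over $\bar a$ and $\bar a\sim\bar a'$, then there is $J'$, indiscernible over $\bar a'$, with $\bar aJ\sim\bar a'J'$. To see this, map longer and longer finite parts of $J$ by elements of $H$ that send $\bar a$ to $\bar a'$, and apply Ramsey's theorem and compactness. If such a sequence has already been found for a subset of the positions, then we can choose the elements of $H$ to map onto it. So its type over $\bar a'$ can be retained.

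Let $ab\lhd cd$, put $\bar a:=abcd$, and let $\bar a'=a'b'c'd'\sim\bar a$. By (S) there is a rich ascending stack $J_1$ with $a,b$ below it and $c,d$ above it. Choose $J_1'$, indiscernible over $\bar a'$, with $\bar aJ_1\sim\bar a'J_1'$. By Lemma~\ref{lem:stack}, it is a stack, and each entry of $\bar a'$ is below or above it.

Extend the block of $J_1'$ to a rich one. By (S) we obtain a rich stack $J_2'$, with the same entries of $\bar a'$ below and above it, whose restriction to the old positions has the type of $J_1'$ over $\bar a'$. Now go back, and choose $J_2$, indiscernible over $\bar a$, such that $\bar aJ_2\sim\bar a'J_2'$ and its restriction to the old positions has the type of $J_1$ over $\bar a$. By Lemma~\ref{lem:stack}, $J_2$ is a stack, and each entry of $\bar a$ is below or above it. The old positions show that it is rich and ascending, with $a,b$ below it and $c,d$ above it.

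By Lemma~\ref{lem:rich}, $a,b$ are left of $J_2$ and $c,d$ are right of it. Hence $a',b'$ are left of $J_2'$ and $c',d'$ are right of it. Apply Lemma~\ref{lem:rich} to the rich stack $J_2'$. If it is ascending, then $a',b'$ are below it and $c',d'$ are above it, so $a'b'\lhd c'd'$. If it is descending, we obtain $c'd'\lhd a'b'$ in the same way. In both cases $D(a'b',c'd')$ holds.
\end{proof}

\subsection{Automorphisms and the proof of Theorem~\ref{thm:groups}}\label{sect:groups}
A \emph{tripod} is a set of six points, two in each of three directions at one node.

\begin{lemma}\label{lem:unique}
Let $(T,\lambda)$ and $(T',\lambda')$ be generic trees with the same set of points, and with relations $D$ and $D'$. If $K(\lambda)$ preserves $D'$, then $D\subseteq D'$.
\end{lemma}

\begin{proof}
Let $U$ be a cone of $T$ that contains $a,b$ and avoids $c,d$. Some element of $K(\lambda)$ moves a tripod of $T'$ into $U$, and the image is a tripod of $T'$ by Lemma~\ref{lem:D}. The path from $c$ to $d$ in $T'$ meets at most two of its three directions. So $D'(uu',cd)$ holds for some distinct points $u,u'\in U$. The relation ``$u=u'$ or $D'(uu',cd)$'' is a $K_U$-invariant equivalence relation on $U\cap\Omega$, and hence it is universal. This gives $D'(ab,cd)$, also when $a=b$.
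\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $H\geq K(\lambda)$ be closed and not a Cameron group. By Proposition~\ref{prop:main} and Lemma~\ref{lem:D}, $H\leq A$. The stabiliser of $\infty$ in $H$ consists of the elements that preserve $\leq$, so it is closed. Propositions~\ref{prop:rooted} and~\ref{prop:unrooted} show that $H$ is on the list. Conversely, the listed groups are closed by Lemma~\ref{lem:closed}. They are not highly set-transitive, since they preserve tripods and no tuple in a word $\ls^6$ is a tripod.

It is clear that isomorphic data give isomorphic groups. Suppose that one permutation group $H$ arises from two sets of data, with labellings $\lambda_1$ and $\lambda_2$. By Lemmas~\ref{lem:unique} and~\ref{lem:D}, we may assume that the trees have the same nodes and paths. A rooted group fixes exactly one end, and an unrooted group is transitive on ends. So both sets of data are rooted or both are unrooted. After applying an element of $H$, the two labellings have the same root. Then $K(\lambda_1)=K(\lambda_2)$, since each is the closure of the set of elements of $H$ that are supported in a cone. By Lemma~\ref{lem:twist} we can identify the schemes so that $\lambda_1=\lambda_2$. By Lemma~\ref{lem:closed}, the orbit $H\lambda_1$ determines $E$. In the unrooted case it also determines $E\lambda_1^\eta$ for a branch $\eta$, and hence the rule up to $E$-equivalence.
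\end{proof}

\subsection{Endomorphisms and the proof of Theorem~\ref{thm:cores}}\label{sect:cores}
Let $\Gamma$ be a reduct of $\mT(\Sigma)$. Take $g$ and $Y$ from Proposition~\ref{prop:Y}, and put $\Delta:=\Gamma[Y]$ and $H:=\Aut(\Delta)$.

\begin{lemma}\label{lem:tri}
Either $|Y|=1$, or $H$ is a Cameron group, or $g$ is injective and preserves $\lhd$.
\end{lemma}

\begin{proof}
The kernel of $g$ is invariant under the primitive group $K^*$. If $g$ is constant, then $|Y|=1$. So suppose that $g$ is injective and does not preserve $\lhd$. Then there are $ab\lhd c$ with $gc\leq ga\vee gb$. Let $U$ be a cone that contains $a,b$ but not $c$, and let $u,u'$ range over its points. All pairs $(gu,gc)$ lie in one $K^*$-orbit. The kernel of the map $m(u):=gu\vee gc$ is invariant under $K^*_U$, so $m$ is injective or constant.

If $m$ is injective, order the points $gu$ by $m(u)$. For an increasing tuple we have $(gc,gu_1,\dots,gu_{i-1})\lhd gu_i$ for all $i\geq2$. By substitution, all increasing tuples of a given length lie in one orbit.

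If $m$ is constant with value $v$, then $ga\vee gb=v$. No $gu$ equals $v$, as otherwise all would. The invariant equivalence relation $gu\vee gu'<v$ is not universal, so it is equality. Hence the points $gu$ lie in distinct cones at $v$, all in one cell.

In both cases, any two $n$-element subsets of $g[U\cap\Omega]$ are related by $K$. Let $f\colon\Omega\to U\cap\Omega$ be as in Lemma~\ref{lem:cones}(a). For $n$-element sets $Z,Z'\subseteq Y$ there is $\alpha\in K$ with $\alpha gf[Z]=gf[Z']$, and so $g\alpha gf[Z]=ggf[Z']$. Both maps restrict to endomorphisms of the core $\Delta$, so $Z$ and $Z'$ lie in one $H$-orbit. As $Y$ is infinite, $H$ is a Cameron group.
\end{proof}

For the next two lemmas, assume that $g$ is injective and preserves $\lhd$. Let $T_Y$ be the join closure of $Y$.

\begin{lemma}\label{lem:TY}
The order $T_Y$ is a tree, and it has a generic labelling $\lambda_Y$ with point set $Y$ such that $K(\lambda_Y)\leq H$. Tuples from $Y$ in one $K^*$-orbit lie in one $K(\lambda_Y)$-orbit.
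\end{lemma}

\begin{proof}
The \emph{profile} of $v\in T_Y$ records its sort in $T$, whether $v\in Y$, and for each cell the number of cones at $v$ in that cell that meet $Y$. The permutations from Proposition~\ref{prop:Y}(ii) extend to $T_Y$ and preserve profiles. So there are finitely many profiles, and all elements of $Y$ have the same one. We take the profiles as sorts, with the indicated cells and with all cell-preserving permutations. Nodes outside $Y$ are branching, and some node is branching because $g$ preserves incomparability. This defines a scheme and a labelling $\lambda_Y$, and the last claim of the lemma follows. By Lemma~\ref{lem:bf}, automorphisms of $\lambda_Y$ preserve the $K$-orbits of tuples from $Y$, so they lie in $H$.

The $K^*$-orbits that meet $Y$ are those preserved by $g$. As $g$ preserves $\lhd$, they are closed under substitution. Let $u<w$ in $T_Y$, say $u=a\vee b$ and $w=a\vee c$ with $a,b,c\in Y$. Given a profile and one of its non-empty cells, choose $z\lhd y$ in $Y$ such that $z\vee y$ has this profile and $z$ lies in a cone of this cell. By substitution and Proposition~\ref{prop:Y}(ii), there is $y'\in Y$ such that $ab\lhd y'$, $aby'\lhd c$, and $ay'$ lies in the $K^*$-orbit of $zy$. The node $a\vee y'$ is as required for genericity. The same argument without $c$ shows that $T_Y$ has no largest element.
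\end{proof}

Suppose that $H$ is not a Cameron group. By Theorem~\ref{thm:groups}, it is $K(\lambda',E)$ or $K(\lambda',E,\rho)$ for a coarsening $\lambda'$ of $\lambda_Y$ over a scheme $\Sigma'$.

\begin{lemma}\label{lem:isretract}
The scheme $\Sigma'$ is a retract of $\Sigma$.
\end{lemma}

\begin{proof}
We claim that if $\bar y$ is a tuple from $Y$ and $\bar z$ lies in its $K$-orbit, then $g\bar z$ lies in its $K(\lambda')$-orbit. Let $V$ be a cone of $T$ that contains $\bar y$ and has its apex in $T_Y$. Let $F\subseteq Y\setminus V$ be given by Lemma~\ref{lem:anchor} for the cone $V\cap T_Y$. Since $g$ is canonical, we may move $\bar z$ within its $K^*$-orbit into $V$. Then $\bar z=\alpha\bar y$ for some $\alpha\in K_V$. By Proposition~\ref{prop:Y}(i) there is $k\in K(\lambda_Y)$ such that $kg$ fixes $F$ pointwise. The restriction of $kg\alpha$ to $Y$ is an endomorphism of $\Delta$ that fixes $F$. It agrees with an element of $H$ on $F$ and $\bar y$, and hence with an element of $K(\lambda')$ on $\bar y$. This proves the claim.

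Choose a $\tau$-star $z_\tau$ for each sort $\tau$ of $\Sigma$, and put $r_\tau:=gz_\tau$. Then (R1) holds because $g$ preserves $\lhd$. For a sort $\sigma$ of $\Sigma'$ of non-zero degree, let $y$ be a $\sigma$-star in $Y$. Let $v$ be its centre, $\tau$ the sort of $v$ in $T$, and $b$ a chart of $\lambda(v)$. For a port $x$, let $j_\sigma(x)$ be the image under $b$ of the cone containing $y(x)$. If $\sigma=o'$, then $\tau=o$, and we put $j_\sigma(*):=*$. For $\gamma\in N_\tau$, each finite part of $z_\tau\gamma j_\sigma$ lies in the $K$-orbit of the corresponding part of $y$. By the claim, each finite part of $r_\tau\gamma j_\sigma$ lies in the $K(\lambda')$-orbit of that part of $y$. So $r_\tau\gamma j_\sigma$ is a $\sigma$-star, whose centre is the join of any two of its entries.
\end{proof}

\begin{lemma}\label{lem:converse}
If $\Sigma'$ is a retract of $\Sigma$, then every reduct $\Delta$ of $\mT(\Sigma')$ is homomorphically equivalent to a reduct of $\mT(\Sigma)$.
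\end{lemma}

\begin{proof}
Let $(T',\lambda')$ be generic over $\Sigma'$. The forth half of the proof of Lemma~\ref{lem:bf} gives a join-preserving injection $j\colon T'\to T$ that maps points to points and that, in suitable charts, induces $j_\sigma$ on the cones at each node of a sort $\sigma$ of non-zero degree. Let $\Gamma$ have the relations $\bigcup_{\alpha\in K}\alpha j[R]$, for the relations $R$ of $\Delta$. It is a reduct of $\mT(\Sigma)$, and $j$ is a homomorphism from $\Delta$ to $\Gamma$. As $\Delta$ is $\omega$-categorical, it remains to map each finite substructure $\Gamma[F]$ homomorphically to $\Delta$.

We define $r_F\colon F\to\Omega'$ recursively, and arbitrarily if $|F|=1$. Otherwise let $v$ be the join of $F$ and $\tau$ its sort, and fix a chart at $v$. Let $F_x$ be the part of $F$ in the cone with port $x$. Restrict $r_\tau$ to the ports with $F_x\neq\emptyset$, together with $*$ if $v\in F$. By (R1), we can substitute the orbit of the tuple $r_{F_x}$ for each entry $r_\tau(x)$. Let $r_F$ be the result.

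We claim that $r_F\alpha j$ preserves the $K(\lambda')$-orbit of $\bar a$ whenever $\alpha\in K$ and $\alpha j\bar a$ lies in $F$. This shows that $r_F$ is a homomorphism. We use induction on $|F|$. The claim is clear if $\bar a$ is constant, and it follows by induction if $\alpha j\bar a$ lies in one $F_x$. Otherwise $\alpha j$ sends the join $v'$ of $\bar a$ to $v$. Let $\sigma$ be the sort of $v'$. Select one entry of $\bar a$ from each cone at $v'$ that meets $\bar a$, and select $v'$ if it is an entry. The selected entries form a part of a $\sigma$-star. Their image lies in the orbit of the corresponding part of $r_\tau\gamma j_\sigma$ for some $\gamma\in N_\tau$. By (R2) and Lemma~\ref{lem:bf}, their orbit is preserved. The orbits of the parts of $\bar a$ in the individual cones are preserved by induction. The claim follows by substitution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
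One of the three cases holds by Lemmas~\ref{lem:tri} to~\ref{lem:isretract}. They exclude each other by Theorem~\ref{thm:groups}. The converse is trivial in case (1), and it is Lemma~\ref{lem:converse} in case (3). In case (2) we may assume that $\Delta$ is a reduct of $(\mQ;<)$. If $\deg o\geq1$, then there are strictly increasing maps $j\colon\mQ\to\Omega$ and $r\colon\Omega\to\mQ$. Define $\Gamma$ from $j$ as in Lemma~\ref{lem:converse}. Each map $r\alpha j$ is strictly increasing, so $r$ is a homomorphism from $\Gamma$ to $\Delta$.
\end{proof}

\subsection{Quandles and the proof of Theorem~\ref{thm:sym}}\label{sect:sym}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textup{(a)}]
Over a symmetric scheme, a rule consists of a degree-preserving map $\pi$ on the sorts, under which only $o$ goes to $o$, and of twists $\omega_s$ for $s\in X$. A node of sort $s$ on the line receives the sort $\pi s$, and $\omega_s$ is applied in all directions hanging from it. The rerooted labellings are generic if and only if $\pi$ is surjective, that is, a twist. We assume this, and put $\varphi_s:=\pi^{-1}\omega_s$. Coherence means that $(e\lambda)^\eta\in E\lambda^\eta$ and $(\lambda^\xi)^\eta\in E\lambda^\eta$ for all $e\in E$ and all ends $\xi,\eta$.

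For a branch $\eta$, the equation $(e\lambda)^\eta=e'\lambda^\eta$ says that $\pi e=e'\pi$ and $\omega_{es}e=e'\omega_s$ for all $s$. So the first condition is equivalent to
\begin{equation}\label{eq:first}
\pi E\pi^{-1}=E\qquad\text{and}\qquad\varphi_{es}=e\varphi_se^{-1}\quad(e\in E,\ s\in X).
\end{equation}

Now let $\xi,\eta$ be distinct branches whose least common node $v$ has sort $m$. For a twist $\varepsilon$, the equation $\varepsilon(\lambda^\xi)^\eta=\lambda^\eta$ amounts to the following identities, one for each part of the tree.
\[
\begin{array}{lll}
\text{(i)}&\varepsilon\,\omega_{\pi m}=1&\text{in the directions at $v$ that contain neither $\xi$ nor $\eta$;}\\
\text{(ii)}&\varepsilon\,\pi^2m=\pi m&\text{at $v$;}\\
\text{(iii)}&\varepsilon\,\pi^2=\omega_m&\text{on $\xi$ below $v$;}\\
\text{(iv)}&\varepsilon\,\omega_{\pi s}\omega_s=\omega_m&\text{hanging from a node of sort $s$ on $\xi$ below $v$;}\\
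\text{(v)}&\varepsilon\,\pi\omega_m=\pi&\text{on $\eta$ below $v$;}\\
\text{(vi)}&\varepsilon\,\omega_{\omega_ms}\omega_m=\omega_s&\text{hanging from a node of sort $s$ on $\eta$ below $v$.}
\end{array}
\]
Suppose that the rule is coherent. Then for every $m\in X$ these identities hold with some $\varepsilon\in E$. By (iii) and (v), $\varepsilon=\pi\varphi_m\pi^{-2}=\pi\varphi_m^{-1}\pi^{-2}$, so $\varphi_m^2=1$. By (ii), $\varphi_m(m)=m$. By (i), all $\omega_s$ lie in $E$, and $\varphi_{\pi m}=\pi\varphi_m\pi^{-1}$. Thus $\pi$ and, by~\eqref{eq:first}, all elements of $E$ are automorphisms of the family $(\varphi_s)$. Hence so is each $\varphi_s=\pi^{-1}\omega_s$, which is the third quandle axiom. Finally, $\varphi_s\varphi_t=\omega_s^{-1}\omega_t\in E$. Equivalent rules give the same quandle. Conversely, the quandle determines the coset $E\pi=E\varphi_s$, and hence the rule up to $E$-equivalence.

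Now let a quandle as in the theorem be given. Fix $s_0\in X$, and put $\pi:=\varphi_{s_0}$ and $\omega_s:=\pi\varphi_s\in E$. For $e\in E$ we have $\pi e\pi=\varphi_{s_0}\varphi_{es_0}e\in E$, so~\eqref{eq:first} holds. Moreover, $\pi^2=1$ and $\omega_{\pi s}\omega_s=\varphi_s^2=1$, so $(\lambda^\xi)^\infty=\lambda$ for every branch $\xi$. With $\varepsilon:=\omega_m$, identities (i) to (iv) follow, and so does (v), as $\omega_m\pi\omega_m=\pi\varphi_m^2=\pi$. For (vi), the left side is $\omega_m\pi\varphi_{\omega_ms}\omega_m=\omega_m\pi\omega_m\varphi_s=\omega_s$. So the rule is coherent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textup{(b)} and \textup{(c)}]
Let $\Sigma'$ be a retract, and let $\iota(\sigma)$ be the sort $\tau$ from (R2). Clearly $\deg\sigma\leq\deg\tau$, and $\tau=o$ if $\sigma=o'$. For each transposition $\beta$ of $P_\sigma$, both $r_\tau j_\sigma$ and $r_\tau j_\sigma\beta$ are $\sigma$-stars, with the same centre. Since $N_\sigma$ is closed, it is the symmetric group.

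Let $\sigma$ be branching. Any two ports of $\tau$ lie in the range of some $\gamma j_\sigma$, so the join of their images under $r_\tau$ has sort $\sigma$. Hence $\iota$ is injective on branching sorts. If $\deg\sigma\geq3$, then any three ports lie in such a range, so all these joins coincide. If $\sigma=o'$, they all equal $r_o(*)$. In both cases $r_\tau$ sends the ports of $\tau$ into distinct cones at one node of sort $\sigma$, and so $\deg\sigma=\deg\tau$.

Conversely, let $\iota$ be given. If $\tau=\iota(\sigma)$ and the degrees agree, let $r_\tau$ send the ports of $\tau$ into distinct cones at a node of sort $\sigma$. If $\tau=\iota(\sigma)$ and the degrees differ, let it send them injectively to an antichain in which the join of any two points has sort $\sigma$. For any other $\tau$, use any antichain. In all cases choose the image inside a cone. Let $r_o(*)$ be the chosen node of sort $o'$ if $o'$ is branching, a point strictly above $r_o[P_o]$ if $\deg o'=1$, and any further point if $\deg o'=0$. Then (R1) and (R2) hold with arbitrary injections of the ports. This proves (b).

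For (c) we use a five-point argument from~\cite{BBPP}. A Cameron group other than the symmetric group induces on each five-element set a subgroup of the dihedral group of order $10$, and so it induces no transposition. In an antichain of five points, two points with minimal join are alone in their cones at that join. Hence some $\alpha\in K$ transposes them and fixes the other three. This proves the first claim. If $\deg o=0$, then any five points of the set $Y$ from Section~\ref{sect:cores} form an antichain. On these points $g$ and $g\alpha$ agree with automorphisms of $\Delta$, so $\Aut(\Delta)$ induces a transposition on them.
\end{proof}

\section{Applications to Semilinear Orders}

Every closed oligomorphic group is the automorphism group of a model-complete core, namely of the structure whose relations are its orbits. So counting cores amounts to counting the groups in Theorem~\ref{thm:cores}.

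\begin{proof}[Proof of Corollary~\ref{cor:droste}]
By Theorem~\ref{thm:sym}(b), a retract of the scheme of $\mS_k$ has $\deg o'\in\{0,1\}$ and one further sort, of degree $2$ or $k$. This gives two retracts if $k=2$, and four otherwise. The scheme of $\mJ_k$ has the same retracts, and in addition itself. Each of these schemes has one branching sort, so it has exactly one rooted and one unrooted group. These groups are pairwise non-isomorphic by Theorem~\ref{thm:groups}. Cases (1) and (2) of Theorem~\ref{thm:cores} contribute six more cores.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nice}]
The scheme of such an order is symmetric, and its sorts other than $o$ have different degrees. So it has no proper coarsening and no non-trivial twist. By Theorems~\ref{thm:groups} and~\ref{thm:sym}, the closed supergroups are $K(\lambda)$, $A$, and $\Sym(\Omega)$.

Now take $\deg o=1$ and further sorts of degrees $2,\dots,m+1$. The symmetric scheme with $\deg o'=1$ and $m$ sorts of degree $2$ is a retract, and all permutations of these $m$ sorts are twists. Every involutory quandle on them, with its automorphism group as $E$, gives an unrooted group. Non-isomorphic quandles give non-isomorphic groups by Theorem~\ref{thm:groups}.
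\end{proof}

One family of these groups has a simple description. Let $X=\mathbb Z/m\mathbb Z$ and $\varphi_s(t)=2s-t$, and let $E$ be the group of translations. Think of the sort of a branching node as its height modulo $m$, and define the distance
\[\delta(u,v):=2\lambda(u\vee v)-\lambda(u)-\lambda(v).\]
It is additive along paths, and the rerootings from the proof of Theorem~\ref{thm:sym}(a) leave it unchanged. Together with the root, it determines the labelling up to a translation. So the unrooted group consists of the elements of $A$ that preserve $\delta$. The groups for other quandles may be viewed as non-commutative versions of this one.

Finally, a structure and its core have the same constraint satisfaction problem. Theorem~\ref{thm:cores} therefore gives a normal form for the templates of all such problems over primitive $\omega$-categorical semilinear orders, as the theorem of~\cite{BBPP} does for binary branching time.

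\begin{thebibliography}{BBPP18}

\bibitem[AN96]{AN} S.~A. Adeleke and P.~M. Neumann. Primitive permutation groups with primitive Jordan sets. \emph{J. London Math. Soc. (2)} 53 (1996), 209--229.

\bibitem[BT22]{BT} G.~Basso and T.~Tsankov. Topological dynamics of kaleidoscopic groups. arXiv:2209.02607.

\bibitem[Bod07]{Bod} M.~Bodirsky. Cores of countably categorical structures. \emph{Log. Methods Comput. Sci.} 3 (2007), 1--16.

\bibitem[BBPP18]{BBPP} M.~Bodirsky, D.~Bradley-Williams, M.~Pinsker, and A.~Pongr\'acz. The universal homogeneous binary tree. \emph{J. Logic Comput.} 28 (2018), 133--163. arXiv:1409.2170.

\bibitem[BJP16]{BJP} M.~Bodirsky, P.~Jonsson, and T.~V. Pham. The reducts of the homogeneous binary branching $C$-relation. \emph{J. Symb. Log.} 81 (2016), 1255--1297.

\bibitem[BPT13]{BPT} M.~Bodirsky, M.~Pinsker, and T.~Tsankov. Decidability of definability. \emph{J. Symb. Log.} 78 (2013), 1036--1054.

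\bibitem[BW14]{BW} D.~Bradley-Williams. \emph{Jordan groups and homogeneous structures}. PhD thesis, University of Leeds, 2014.

\bibitem[Cam76]{Cam76} P.~J. Cameron. Transitivity of permutation groups on unordered sets. \emph{Math. Z.} 148 (1976), 127--139.

\bibitem[Cam87]{Cam87} P.~J. Cameron. Some treelike objects. \emph{Quart. J. Math. Oxford (2)} 38 (1987), 155--183.

\bibitem[Deu75]{Deu} W.~Deuber. A generalization of Ramsey's theorem for regular trees. \emph{J. Combin. Theory Ser. B} 18 (1975), 18--23.

\bibitem[Dro85]{Dro} M.~Droste. Structure of partially ordered sets with transitive automorphism groups. \emph{Mem. Amer. Math. Soc.} 57 (1985), no.~334.

\bibitem[DHM89]{DHM} M.~Droste, W.~C. Holland, and H.~D. Macpherson. Automorphism groups of infinite semilinear orders (I), (II). \emph{Proc. London Math. Soc. (3)} 58 (1989), 454--478 and 479--494.

\bibitem[DMW18]{DMW} B.~Duchesne, N.~Monod, and P.~Wesolek. Kaleidoscopic groups: permutation groups constructed from dendrite homeomorphisms. arXiv:1801.09787.

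\bibitem[Est26]{Est} F.~Estrada. Transitive extensions of automorphism groups of generic structures. arXiv:2604.12146.

\bibitem[Joy82]{Joy} D.~Joyce. A classifying invariant of knots, the knot quandle. \emph{J. Pure Appl. Algebra} 23 (1982), 37--65.

\bibitem[MP20]{MP} A.~Mottet and M.~Pinsker. Cores over Ramsey structures. arXiv:2004.05936.

\end{thebibliography}

\end{document}
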